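\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bw}{\mathbf w}

\begin{document}

\title{Boundary regularity criteria for the magnetohydrodynamic equations with low integrability in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
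\maketitle

\begin{abstract}
We show that a suitable weak solution of the three-dimensional magnetohydrodynamic equations is H\"older continuous near a point of a flat or curved boundary if the scaled $L^{p,q}_{x,t}$-norm of the velocity is small there, for any $(p,q)\ne(\infty,1)$ with $3/p+2/q\le2$. This removes the restrictions $q>2$ and $(p,q)\ne(3/2,\infty)$ from the known boundary criteria. The same holds for the vorticity with $3/p+2/q\le3$, $(p,q)\ne(3,1)$. At $(\infty,1)$ we obtain the velocity criterion up to a logarithm. For the Navier--Stokes equations no pair has to be excluded.
\end{abstract}

\section{Introduction}

Let $\Omega$ be the half space $\R^3_+$ or a bounded domain in $\R^3$ with $C^\infty$ boundary, and let $\nu$ be its outer unit normal. This paper concerns suitable weak solutions of the magnetohydrodynamic (MHD) equations
\begin{equation}\label{MHD}
\left\{\begin{aligned}
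&u_t-\Delta u+\nabla\pi=\dv(b\otimes b-u\otimes u),\\
&b_t-\Delta b=\curl(u\times b),\\
&\dv u=\dv b=0
\end{aligned}\right.\qquad\text{in }\Omega\times(0,T)
\end{equation}
for the velocity $u$, the magnetic field $b$ and the total pressure $\pi$. The wall is rigid and perfectly conducting:
\begin{equation}\label{BC}
u=0,\qquad b\cdot\nu=0,\qquad(\curl b)\times\nu=0\qquad\text{on }\partial\Omega .
\end{equation}
The case $b\equiv0$ is the Navier--Stokes system with the no-slip condition.

Given $z_0=(x_0,t_0)\in\partial\Omega\times(0,T)$, put
\[
\Omega_r=\Omega\cap B_r(x_0),\qquad Q_r^+=\Omega_r\times(t_0-r^2,t_0).
\]
The point $z_0$ is called \emph{regular} if $u$ and $b$ are H\"older continuous in some $Q_r^+$. We ask for which exponents regularity follows from
\begin{equation}\label{old}
\limsup_{r\to0}\,r^{1-\frac3p-\frac2q}\,\big\|\norm{u}_{L^p(\Omega_r)}\big\|_{L^q(t_0-r^2,t_0)}<\eps ,
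\end{equation}
with no assumption on $b$ or $\pi$.

We first review what is known. For the Navier--Stokes equations, the theory of Caffarelli, Kohn and Nirenberg \cite{CKN} was carried to the boundary in \cite{Ser,SSS}. Gustafson, Kang and Tsai \cite{GKT06} proved that \eqref{old} gives regularity at a flat boundary when
\begin{equation}\label{oldrange}
\frac3p+\frac2q\le2,\qquad 2<q\le\infty,\qquad(p,q)\ne\Big(\frac32,\infty\Big).
\end{equation}
They observed that their method stops at $(3,2)$ and $(3/2,\infty)$ because the required Stokes estimates are missing. In the interior they later reached all $1\le q\le\infty$ \cite{GKT07}. The one-scale boundary criteria of Dong and Wang \cite{DW}, which involve the pressure, also assume $q>2$. A different approach to the boundary, by weak--strong uniqueness, is taken in \cite{Li}.

For the MHD equations, the first local criteria required a bound on a scaled norm of $b$; see \cite{HX,KL} in the interior and \cite{VS10,V} at the boundary. Wang and Zhang \cite{WZ} removed this requirement in the interior for $3/p+2/q\le2$, $(p,q)\ne(\infty,1)$; see \cite{HZ} for a recent account. The work closest to ours is that of Kang and Kim \cite{KK}. They proved that \eqref{old} implies regularity on $\partial\R^3_+$ in the range \eqref{oldrange}, and they gave a vorticity criterion, again for $q>2$. Curved boundaries and the pair $(2,\infty)$ were studied further by Kim \cite{Kim16,Kim19}.

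Our purpose is to close the gap between the boundary and the interior. Below, $L^p_w$ is the weak Lebesgue space, with $L^\infty_w=L^\infty$, and $m_r(t)=\norm{u(t)}_{L^\infty(\Omega_r)}$.

\begin{theorem}\label{thm-v}
Let $(u,b,\pi)$ be a suitable weak solution of \eqref{MHD}--\eqref{BC} and let $z_0\in\partial\Omega\times(0,T)$.
\begin{itemize}
\item[(i)] Let $3/p+2/q\le2$, $1\le p\le\infty$ and $1<q\le\infty$. There is $\eps=\eps(q,\Omega)>0$ such that $z_0$ is regular if
\begin{equation}\label{cond-v}
\limsup_{r\to0}\,r^{1-\frac3p-\frac2q}\,\big\|\norm{u}_{L^p_w(\Omega_r)}\big\|_{L^q(t_0-r^2,t_0)}<\eps .
\end{equation}
\item[(ii)] There is $\eps=\eps(\Omega)>0$ such that $z_0$ is regular if
\begin{equation}\label{cond-log}
\limsup_{r\to0}\,\frac1r\int_{t_0-r^2}^{t_0}m_r(t)\log\big(e+r\,m_r(t)\big)\,dt<\eps .
\end{equation}
If $b\equiv0$, the logarithmic factor may be omitted.
\end{itemize}
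\end{theorem}

\begin{remark}
Since $\norm{\cdot}_{L^p_w}\le\norm{\cdot}_{L^p}$, part (i) contains \cite[Theorem 1.1]{KK}. It adds the range $1<q\le2$, the corner $(3/2,\infty)$ and weak norms in space, and it holds for curved boundaries. To our knowledge, the pairs on the line $3/p+2/q=2$ with $q\le2$ or $q=\infty$ are new at a no-slip boundary even when $b\equiv0$. For $b\equiv0$ the theorem covers the whole closed range known in the interior.
\end{remark}

\begin{remark}
For $b\not\equiv0$ we have not been able to remove the logarithm from \eqref{cond-log}. It is needed for one term in Lemma \ref{lem-cubic}, where a singular integral acts on a bounded function. This is not a boundary effect, and the pair $(\infty,1)$ is also excluded in \cite{WZ}. We make no claim for $3/p+2/q>2$.
\end{remark}

The criterion for the vorticity $\omega=\curl u$ extends in the same way. The next theorem improves \cite[Theorem 1.2]{KK}, where $q>2$ and $(p,q)\ne(1,\infty)$.

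\begin{theorem}\label{thm-w}
Let $1\le p,q\le\infty$, $3/p+2/q\le3$ and $(p,q)\ne(3,1)$. There is $\eps=\eps(p,q,\Omega)>0$ such that a suitable weak solution is regular at $z_0\in\partial\Omega\times(0,T)$ if
\begin{equation}\label{cond-w}
\limsup_{r\to0}\,r^{2-\frac3p-\frac2q}\,\big\|\norm{\omega}_{L^p(\Omega_r)}\big\|_{L^q(t_0-r^2,t_0)}<\eps .
\end{equation}
If $b\equiv0$, the pair $(3,1)$ is also allowed.
\end{theorem}

The same statement follows with $\nabla u$ in place of $\omega$. Since a norm with $q<\infty$ tends to zero on shrinking cylinders, we also obtain the following.

\begin{corollary}
The point $z_0$ is regular if, for some $r>0$, either $u\in L^{p,q}_{x,t}(Q_r^+)$ with $3/p+2/q=1$, $3<p\le\infty$, or $\omega\in L^{p,q}_{x,t}(Q_r^+)$ with $3/p+2/q=2$, $3/2<p\le\infty$.
\end{corollary}

The difficulty lies in the term $\iint\pi\,u\cdot\nabla\varphi$ of the local energy inequality. In \cite{GKT06,KK} it is bounded by H\"older's inequality and maximal regularity. This controls $\pi$ in $L^\lambda$ in time only for $\lambda<2$, and so forces $q>2$. We instead test the momentum equation with a field whose divergence is $u\cdot\nabla\varphi$, chosen so that the term containing $u_t$ is an exact time derivative. This is a variant of Wolf's idea of absorbing the harmonic pressure into the velocity \cite{Wolf}; see also \cite{Kwon}.

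The test field slips along the wall. We correct it by a boundary layer of Kato's type \cite{Kato}, whose thickness is inversely proportional to the square root of the local energy. The estimate of the wall shear stress by Vasseur and Yang \cite{VY} suggested that such a layer should suffice. The magnetic stress does not vanish on the wall, and its action on the layer is controlled by a cancellation coming from $\dv b=0$ and $b\cdot\nu=0$. The surrounding iteration follows \cite{Ser,GKT06,KK}.

Section 2 fixes the notation and states the results that we quote. Section 3 contains the proofs of both theorems. The test field and the boundary layer are constructed in the Appendix.

\section{Preliminaries}

We write $x=(x',x_3)$ and $\norm{g}_{L^{p,q}_{x,t}}=\big\|\norm{g}_{L^p_x}\big\|_{L^q_t}$. We move $z_0$ to the origin and choose axes so that $\nu(0)=-e_3$. Balls $B_r$ and half balls $B_r^+=B_r\cap\{x_3>0\}$ are centred at the origin.

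\begin{definition}\label{def}
A suitable weak solution is understood in the sense of \cite[Definition 2.1]{KK} if $\Omega=\R^3_+$, and of \cite[Definition 1.1]{V} if $\Omega$ is bounded. We use only the following properties, valid in $Q_R^+$ for some $R>0$.
\begin{itemize}
\item[(a)] $u,b\in L^\infty_tL^2_x\cap L^2_tH^1_x$ are divergence free, $u=0$ and $b\cdot\nu=0$ on $\partial\Omega$, and $u_t,\nabla^2u,\nabla\pi\in L^{9/8,3/2}_{x,t}$.
\item[(b)] The first equation of \eqref{MHD} holds almost everywhere. For each field $\xi\in C_c^\infty(B_R\times(-R^2,0))$ with $\xi\cdot\nu=0$ on $\partial\Omega$,
\begin{equation}\label{ind}
\iint\big(-b\cdot\xi_t+\curl b\cdot\curl\xi\big)=\iint(u\times b)\cdot\curl\xi .
\end{equation}
\item[(c)] For $0\le\phi\in C_c^\infty(B_R\times(-R^2,0])$ with $\partial_\nu\phi=0$ on $\partial\Omega$ and for almost every $t$,
\begin{equation}\label{LEI}
\begin{split}
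&\int_\Omega\phi\,(|u|^2+|b|^2)(t)+2\int_{-R^2}^t\!\int_\Omega\phi\,(|\nabla u|^2+|\curl b|^2)\\
&\quad\le\int_{-R^2}^t\!\int_\Omega\Big[(|u|^2+|b|^2)(\phi_t+\Delta\phi)-2\,b\otimes b:\nabla^2\phi\\
&\hspace{27mm}+(|u|^2+|b|^2+2\pi)\,u\cdot\nabla\phi-2(u\cdot b)(b\cdot\nabla\phi)\Big].
\end{split}
\end{equation}
\end{itemize}
\end{definition}

In the half space, \eqref{LEI} is the inequality of \cite{KK} rewritten by means of the identity $\int\phi|\nabla b|^2=\int\phi|\curl b|^2+\int b\otimes b:\nabla^2\phi$. The exponents $(9/8,3/2)$ in (a) are available whichever pair is used in \cite[Definition 2.1]{KK}. Indeed, after a cutoff in time, $u$ is the unique energy solution of a Stokes problem with force in $L^{9/8,3/2}_{x,t}+L^{2,2}_{x,t}$, and \cite{GS} applies to each summand.

The problem is invariant under the scaling
\[
(u,b,\pi)(x,t)\mapsto(ru,rb,r^2\pi)(rx,r^2t),\qquad\Omega\mapsto r^{-1}\Omega .
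\]
We call a solution \emph{normalized} if (a)--(c) hold with $R=1$ and
\[
\Omega\cap B_2=\{x\in B_2:x_3>f(x')\},\qquad f(0)=0,\quad\nabla f(0)=0,\quad\norm{f}_{C^5}\le\mu .
\]
For small $r$ the rescaled solution is normalized with $\mu=O(r)$. We always assume that $\mu$ is below a small absolute constant.

Let $\Lambda(y)=(y',y_3+f(y'))$ and $D_r=\Lambda(B_r^+)$. The map $\Lambda$ preserves volume. For a vector field $c$ put
\[
\tilde c=(c',\,c_3-\nabla f\cdot c')\circ\Lambda .
\]
Then $\dv\tilde c=(\dv c)\circ\Lambda$ and $c\cdot\nabla_x=\tilde c\cdot\nabla_y$. The field $c$ is tangent to $\partial\Omega$ exactly when $\tilde c_3=0$ on $\{y_3=0\}$.

Fix a smooth convex domain between $B^+_{7/8}$ and $B^+_{15/16}$, and let $D$ be its image under $\Lambda$. Thus $\Omega_{3/4}\subset D\subset\Omega_1$. The domains $D$ are uniformly smooth, so the constants in the Sobolev, trace, elliptic and Stokes estimates in $D$ do not depend on $f$. We write $\norm{\cdot}_s$ for the norm of $L^s(D)$, and
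\[
\en{g}^2=\operatorname*{ess\,sup}_{-1<t<0}\int_{\Omega_1}|g|^2+\iint_{Q_1^+}|\nabla g|^2 .
\]

We use three scale invariant functionals. Each is defined at $r=1$, and its value at $r$ is its value at $1$ for the rescaled solution. The first two are
\[
\Psi(1)=\en{u}^2+\en{b}^2,\qquad
\Pi(1)=\norm{u_t}_{L^{9/8,3/2}_{x,t}(Q_1^+)}+\norm{\nabla\pi}_{L^{9/8,3/2}_{x,t}(Q_1^+)} .
\]
The third is any one of the following:
\begin{itemize}
\item[(A)] $G(1)=\norm{u}_{L^q(-1,0;L^p_w(\Omega_1))}$, where $3/p+2/q=2$ and $1<q\le\infty$;
\item[(B)] $G(1)=\norm{u}_{L^1(-1,0;W^{1,p}(\Omega_1))}$, where $3<p<\infty$;
\item[(C)] $G(1)=\int_{-1}^0m_1\log(e+m_1)\,dt$;
\item[(D)] only if $b\equiv0$: $G(1)=\norm{u}_{L^1(-1,0;X)}$, where $X$ is $L^\infty(\Omega_1)$ or $W^{1,3}(\Omega_1)$.
\end{itemize}
The letter $C_0$ denotes absolute constants. Constants $C$ may also depend on the exponents in $G$ and on the number $\theta$ fixed in Section 3.

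We quote two estimates for the Stokes system. For the first see \cite{GS}; for the second see \cite{SSS}, \cite{VS14} or \cite[Lemma 4.2]{V}.

\begin{lemma}\label{lem-stokes}
(i) For $g\in L^{9/8,3/2}_{x,t}(D\times(-1,0))$, the problem $v_t-\Delta v+\nabla P=g$, $\dv v=0$ with zero initial and boundary data has a solution such that the norms of $v_t,\nabla v,\nabla^2v,\nabla P$ in this space are at most $C_0$ times the norm of $g$.

(ii) Let $v_t-\Delta v+\nabla P=0$ and $\dv v=0$ in $Q^+_{3/4}$, with $v=0$ on $\partial\Omega$ and $v_t,\nabla v,\nabla^2v,\nabla P\in L^{9/8,3/2}_{x,t}$. Then
\[
\big\||v_t|+|\nabla P|\big\|_{L^{9/2,3/2}_{x,t}(Q^+_{1/4})}\le C_0\big\||\nabla v|+|\nabla P|\big\|_{L^{9/8,3/2}_{x,t}(Q^+_{3/4})} .
\]
\end{lemma}

We also quote a regularity criterion. It is a special case of \cite[Theorem 2.1]{V} for bounded domains, and of \cite[Theorem 1.1]{KK} with $(p,q)=(2,\infty)$ for the half space.

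\begin{lemma}\label{lem-ckn}
There is $\kappa_*=\kappa_*(\Omega)>0$ such that $z_0$ is regular whenever $\limsup_{r\to0}\Psi(r)<\kappa_*$.
\end{lemma}

\section{Boundary regularity}

Both theorems will follow from Lemma \ref{lem-ckn} and the next proposition.

\begin{proposition}\label{prop}
Let $G$ be one of the functionals (A)--(D). For every $\kappa>0$ there is $\eps>0$, depending only on $\kappa$ and the choice of $G$, such that
\[
\limsup_{r\to0}G(r)<\eps\quad\Longrightarrow\quad\limsup_{r\to0}\Psi(r)<\kappa .
\]
\end{proposition}

In the lemmas below the solution is normalized, $0<\theta\le1/16$, and
\[
N^2=1+\Psi(1)+\Pi(1).
\]
Let $\hat x$ be the point of $\partial\Omega$ nearest to $x$. The function $\varrho(x)=|\hat x|^2+|x-\hat x|^2$ is smooth in $B_{1/2}$. It satisfies $\partial_\nu\varrho=0$ on $\partial\Omega$ and $\varrho=(1+O(\mu))|x|^2$. A suitable function of $\varrho/\theta^2$ therefore gives $\varphi\in C_c^\infty(B_{3\theta})$ with
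\[
0\le\varphi\le1,\quad\varphi=1\text{ on }B_{2\theta},\quad\partial_\nu\varphi=0\text{ on }\partial\Omega,\quad|\nabla^j\varphi|\le C_0\theta^{-j}\ \ (j=1,2).
\]
Choose also a smooth $\zeta(t)\in[0,1]$ with $\zeta=0$ for $t\le-2\theta^2$, $\zeta=1$ for $t\ge-\theta^2$, and $|\zeta'|\le C_0\theta^{-2}$.

Let $\cH$ be the closed subspace of $L^{9/8}(D)$ consisting of the fields $u$ with $\int_Du\cdot\nabla\xi=0$ for all $\xi\in C_c^\infty(\Lambda(B_{7/8}))$. For our solution, $u(t)$ and $u_t(t)$ belong to $\cH$ for almost every $t$. The next two lemmas concern arbitrary elements of $\cH$ and are proved in the Appendix. The first provides the test field.

\begin{lemma}\label{lem-K}
There are linear maps $u\mapsto v$ and $u\mapsto Ku$ on $\cH$ with the following properties.
\begin{itemize}
\item[(i)] $\norm{u-v}_{L^\infty(D_{1/4})}\le C_0\norm{u}_{9/8}$.
\item[(ii)] $Ku$ vanishes outside $D_{3/4}$, is tangent to $\partial D$, and satisfies $\dv Ku=u\cdot\nabla\varphi$.
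\item[(iii)] $\norm{Ku}_{W^{1,s}(D)}\le Cs\norm{u}_s$ for $9/8\le s<\infty$. Moreover,
\[
\norm{\nabla Ku}_{L^p_w}\le C\norm{u}_{L^p_w}\quad(\tfrac32\le p<\infty),\qquad
\norm{\nabla Ku}_\infty\le C\norm{u}_{W^{1,p}}\quad(3<p<\infty).
\]
\item[(iv)] For $u_1,u_2\in\cH\cap L^2(D)$,
\[
\int_Du_1\cdot Ku_2=\fq(u_1,u_2):=\int_D\varphi\,(u_1\cdot u_2-v_1\cdot v_2).
\]
\end{itemize}
\end{lemma}

By (i), $\fq$ is a bounded symmetric bilinear form on all of $\cH$. The second lemma removes the tangential trace of $Ku$ within a layer of thickness $\delta$.

\begin{lemma}\label{lem-E}
For each $\delta\in(0,1]$ there is a linear map $\cE$ on $\cH$ such that $w=\cE u$ has the following properties, with $C$ independent of $\delta$.
\begin{itemize}
\item[(i)] If $u\in L^2(D)$, then $\dv w=0$, $Ku-w\in H^1_0(D)$ and
\[
\delta^{-1/2}\norm{w}_2+\delta^{1/2}\norm{\nabla w}_2\le C\norm{u}_2 .
\]
If $u\in L^{18/5}(D)$, then $\norm{w}_\infty\le C\norm{u}_{18/5}$.
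\item[(ii)] For $g\in H^1(D)$,
\[
\Big|\int_Dg\cdot w\Big|\le C\delta\,\norm{g}_2^{1/2}\norm{g}_{H^1}^{1/2}\norm{u}_{9/8}.
\]
\item[(iii)] If $u\in L^2(D)$, and $c\in H^1(D)$ satisfies $\dv c=0$ and $c\cdot\nu=0$ on $\partial\Omega\cap\partial D$, then
\[
\Big|\int_Dc\otimes c:\nabla w\Big|\le C\delta\,\norm{c}_{H^1}^2\norm{u}_2 .
\]
\end{itemize}
\end{lemma}

We return to the solution. The smallness of $G$ is used only through the next lemma.

\begin{lemma}\label{lem-cubic}
Suppose $G(1)\le\eps\le1$. Then, for $g=u$ and for $g=b$,
\begin{gather}
\iint_{Q_1^+}|u||g|\le C\eps\,\en{g},\label{quad}\\
\int_{-1}^0\!\int_D\big(|u|+|\nabla Ku|\big)|g|^2\le C\eps^{1/2}N^2 .\label{cubic}
\end{gather}
\end{lemma}

\begin{proof}
In case (A) we have $3/2\le p<\infty$. H\"older's inequality in the Lorentz spaces $L^{(s,r)}$, the embedding $H^1\subset L^{(6,2)}$ and interpolation give
\[
\int|h||g|^2\le C\norm{h}_{L^p_w}\norm{g}_{L^{(2p',2)}}^2\le C\norm{h}_{L^p_w}\norm{g}_{L^2}^{2-3/p}\norm{g}_{H^1}^{3/p}.
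\]
Since $1/q+3/(2p)=1$, it follows that $\iint|h||g|^2\le C\norm{h}_{L^q_tL^p_w}\en{g}^2$. Taking $h=u$ and $h=\nabla Ku$ proves \eqref{cubic}. Also,
\[
\iint|u||g|\le\Big(\iint|u|\Big)^{1/2}\Big(\iint|u||g|^2\Big)^{1/2}\le C\eps\,\en{g}.
\]

In the other cases $\norm{u}_{L^1_tL^2_x}\le C\eps$, which gives \eqref{quad}. In case (B), \eqref{cubic} follows from $\norm{u}_\infty+\norm{\nabla Ku}_\infty\le C\norm{u}_{W^{1,p}}$. In case (D) only $g=u$ occurs, and
\[
\int_D\big(|u|+|\nabla Ku|\big)|u|^2\le C\norm{u}_3^3\le C\norm{u}_X\norm{u}_2^2 ,
\]
where for $X=W^{1,3}$ the last step is the Gagliardo--Nirenberg inequality.

In case (C) the term with $|u|$ is at most $\eps N^2$. Put $\beta(t)=\norm{g(t)}_{H^1}/N$, so that $\int_{-1}^0\beta^2\,dt\le C$. For $s\ge3$,
\[
\int_D|\nabla Ku||g|^2\le Cs\,m_1\norm{g}_{2s'}^2\le Cs\,m_1N^2\beta^{3/s}.
\]
With $s=3\log(e+\beta)$ the right side is at most $CN^2m_1\log(e+\beta)$. Distinguishing the cases $\eps\beta\le m_1$ and $\eps\beta>m_1$, we find
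\[
m_1\log(e+\beta)\le m_1\log(e+m_1)+m_1\log(1/\eps)+C\eps(1+\beta^2).
\]
The time integral of the right side is at most $C\eps\log(e/\eps)\le C\eps^{1/2}$.
\end{proof}

We now come to the main estimate. It says that the pressure flux is a difference of two kinetic energies, up to a small multiple of $N^2$.

\begin{lemma}\label{lem-flux}
Suppose $G(1)\le\eps\le1$. For almost every $t\in(-1,0)$,
\[
\Big|\,2\int_{-1}^t\zeta\int_D\pi\,u\cdot\nabla\varphi-\zeta(t)\int_D\varphi\,(|u|^2-|v|^2)(t)\Big|\le C\eps^{1/6}N^2 .
\]
\end{lemma}

\begin{proof}
Let $\delta\in(0,1]$, $W=Ku$, $w=\cE u$ and $F=b\otimes b-u\otimes u$. At almost every time, $u\in H^1\cap W^{2,9/8}$ and $\pi\in W^{1,9/8}$. By Lemmas \ref{lem-K} and \ref{lem-E}, $Z=W-w$ lies in $H^1_0(D)\cap L^\infty(D)$ and $\dv Z=u\cdot\nabla\varphi$. The momentum equation gives
\begin{equation}\label{id}
\int_D\pi\,u\cdot\nabla\varphi=-\int_D\nabla\pi\cdot Z
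=\int_Du_t\cdot W-\int_Du_t\cdot w+\int_D(\nabla u+F):\nabla Z .
\end{equation}
We claim that
\begin{equation}\label{dt}
\int_Du_t\cdot W=\frac12\frac{d}{dt}\fq(u,u),\qquad
\int_Du_t\cdot w=\frac{d}{dt}\int_Du\cdot w-\int_Du\cdot\cE u_t .
\end{equation}
Both identities hold if $u$ is mollified in time, the first by Lemma \ref{lem-K}(iv). The mollifications stay bounded in $L^\infty_tL^2_x$ and converge in $L^2_tH^1_x$, hence in $L^3_tL^{18/5}_x$. Their time derivatives converge in $L^{3/2}_tL^{9/8}_x$. Since $K$ and $\cE$ map $\cH\cap L^{18/5}$ into $L^\infty$, and by Lemma \ref{lem-E}(ii), every term passes to the limit. This proves \eqref{dt}.

Multiply \eqref{id} by $2\zeta$, integrate over $(-1,t)$ and use \eqref{dt}. The difference in the statement equals $R_1+R_2+R_3+R_4+R_5$, where
\begin{align*}
R_1&=-\int_{-1}^t\zeta'\,\fq(u,u)+2\int_{-1}^t\zeta\int_DF:\nabla W,\\
R_2&=-2\zeta(t)\int_D(u\cdot w)(t)+2\int_{-1}^t\zeta'\int_Du\cdot w,\\
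R_3&=2\int_{-1}^t\zeta\int_Du\cdot\cE u_t,\\
R_4&=-2\int_{-1}^t\zeta\int_DF:\nabla w,\\
R_5&=2\int_{-1}^t\zeta\int_D\nabla u:\nabla Z .
\end{align*}
By \eqref{quad},
\begin{equation}\label{L2}
\norm{u}_{L^2(Q_1^+)}^2\le C\eps N .
\end{equation}
Together with \eqref{cubic} this gives $|R_1|\le C\eps^{1/2}N^2$. Lemma \ref{lem-E}(i) gives $|R_2|\le C\delta^{1/2}N^2$.

The function $\norm{u}_2^{1/2}\norm{u}_{H^1}^{1/2}$ has norm at most $CN$ in $L^4(-1,0)$, and hence in $L^3(-1,0)$. Therefore Lemma \ref{lem-E}(ii) yields
\[
|R_3|\le C\delta N\,\Pi(1)\le C\delta N^3 .
\]
Lemma \ref{lem-E}(iii), with $c=u$ and $c=b$, gives $|R_4|\le C\delta N^3$. Finally, $\norm{\nabla Z}_2\le C\delta^{-1/2}\norm{u}_2$, so by \eqref{L2}
\[
|R_5|\le C\delta^{-1/2}\eps^{1/2}N^{3/2}.
\]
Choose $\delta=\eps^{1/3}/N$. Then $|R_3|+|R_4|+|R_5|\le C\eps^{1/3}N^2$ and $|R_2|\le C\eps^{1/6}N^2$.
\end{proof}

Next we need a decay estimate for the magnetic field. It plays the role of \cite[Lemma 3.3]{KK}, and we prove it by compactness in order to allow a curved boundary.

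\begin{lemma}\label{lem-b}
There is an absolute constant $C_0$, and for each $\theta$ a number $\eps_1(\theta)>0$, such that if $\mu\le\eps_1$ and $\iint_{Q_1^+}|u||b|\le\eps_1\en{b}$, then
\[
\iint_{Q^+_{3\theta}}|b|^2\le C_0\theta^5\en{b}^2 .
\]
\end{lemma}

\begin{proof}
Suppose that this fails for some $\theta$. Then there are normalized solutions with $\mu_n\to0$ for which $c_n=b_n/\en{b_n}$ satisfies
\[
\norm{u_n\times c_n}_{L^1(Q_1^+)}\to0,\qquad\iint_{Q^+_{3\theta}}|c_n|^2>C_0\theta^5 .
\]
On $B^+_{7/8}\times(-1,0)$ the fields $c_n\circ\Lambda_n$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$. By \eqref{ind}, their time derivatives are bounded in $L^1_tH^{-3}_x$. By \cite[Corollary 4]{Simon}, a subsequence converges strongly in $L^2$, and weakly in $L^2_tH^1_x$, to a field $c$. We have $\dv c=0$, and $c_3=0$ on $\{y_3=0\}$.

Let $\xi\in C_c^\infty(B_{7/8}\times(-1,0))$ with $\xi_3=0$ on $\{y_3=0\}$. The fields $\xi_n$ defined by $\tilde\xi_n=\xi$ are admissible in \eqref{ind} and converge to $\xi$ in $C^1$. Hence
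\[
\iint_{\{y_3>0\}}(-c\cdot\xi_t+\curl c\cdot\curl\xi)=0 .
\]
Extend $c'$ evenly and $c_3$ oddly in $y_3$. Splitting an arbitrary test field according to parity, we see that the extension solves the heat equation in $B_{7/8}\times(-1,0)$. It is therefore bounded by an absolute constant in $B_{1/2}\times(-1/4,0)$. Thus $\limsup_n\iint_{Q^+_{3\theta}}|c_n|^2$ is at most an absolute multiple of $\theta^5$. This is a contradiction if $C_0$ is large enough.
\end{proof}

The last ingredient is the usual decay estimate for the pressure; compare \cite{Ser} and \cite[Lemma 3.4]{KK}.

\begin{lemma}\label{lem-P}
$\Pi(\theta)\le C_0\theta^{-1}\Psi(1)+C_0\theta\big(\Pi(1)+\Psi(1)^{1/2}\big)$.
\end{lemma}

\begin{proof}
The norm of $\dv(b\otimes b-u\otimes u)$ in $L^{9/8,3/2}_{x,t}(D\times(-1,0))$ is at most $C_0\Psi(1)$, because the energy controls the $L^{18/7,6}_{x,t}$-norms of $u$ and $b$. Let $(u^1,\pi^1)$ be the solution from Lemma \ref{lem-stokes}(i) with this force. It contributes at most $C_0\theta^{-1}\Psi(1)$ to $\Pi(\theta)$.

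Lemma \ref{lem-stokes}(ii) applies to $(u^2,\pi^2)=(u-u^1,\pi-\pi^1)$. With H\"older's inequality in space we get
\begin{align*}
\theta^{-1}\big\||u^2_t|+|\nabla\pi^2|\big\|_{L^{9/8,3/2}_{x,t}(Q_\theta^+)}
&\le C_0\theta\,\big\||u^2_t|+|\nabla\pi^2|\big\|_{L^{9/2,3/2}_{x,t}(Q_{1/4}^+)}\\
&\le C_0\theta\big(\Psi(1)^{1/2}+\Psi(1)+\Pi(1)\big).
\end{align*}
Adding the two contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
First consider a normalized solution with $G(1)\le\eps$, where $\eps$ and $\mu$ are so small that Lemma \ref{lem-b} applies; this is possible by \eqref{quad}. Take $\phi=\zeta\varphi$ in \eqref{LEI}. Use Lemma \ref{lem-flux} for the pressure term, \eqref{cubic} for the cubic terms, and \eqref{L2} and Lemma \ref{lem-b} for the quadratic terms. The quantity $\zeta(t)\int\varphi|u|^2$ appears on both sides and cancels. What remains is
\begin{equation}\label{LEI2}
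\begin{split}
\zeta(t)\int_D\varphi\,(|v|^2+|b|^2)(t)&+2\int_{-1}^t\zeta\int_D\varphi\,(|\nabla u|^2+|\curl b|^2)\\
&\le C_0\theta^3\Psi(1)+C\eps^{1/6}N^2 .
\end{split}
\end{equation}
By Lemma \ref{lem-K}(i),
\[
\int_{\Omega_\theta}|u|^2\le2\int_D\varphi|v|^2+C_0\theta^3\Psi(1).
\]
Gaffney's inequality $\norm{\nabla c}_2\le C_0(\norm{\curl c}_2+\norm{\dv c}_2+\norm{c}_2)$ holds for fields tangent to $\partial D$. Applied to a cutoff of $b$, it gives
\[
\int_{\Omega_\theta}|\nabla b|^2\le C_0\int_{\Omega_{2\theta}}\big(|\curl b|^2+\theta^{-2}|b|^2\big).
\]
Combining these two bounds with \eqref{LEI2} and Lemma \ref{lem-b}, we obtain
\begin{equation}\label{step}
\Psi(\theta)\le C_0\theta^2\Psi(1)+C\eps^{1/6}\big(1+\Psi(1)+\Pi(1)\big).
\end{equation}

Let $C_0\ge1$ be a common constant for \eqref{step} and Lemma \ref{lem-P}. Fix $\theta\le1/16$ with $C_0\theta\le1/8$. Next fix $\gamma>0$ with $\gamma\le\theta/(8C_0)$ and $4\gamma^2/\theta<\kappa$. Finally choose $\eps$ so small that \eqref{step} holds with $C\eps^{1/6}\le\gamma^2$.

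If $\limsup_{r\to0}G(r)<\eps$, there is $r_0>0$ such that these estimates apply to the rescaled solution for every $r\le r_0$. For $\Phi=\Psi+\gamma\Pi$ they give
\[
\Phi(\theta r)\le\Big(\frac14+\gamma^2\Big)\Psi(r)+\Big(\frac18+\gamma\Big)\gamma\Pi(r)+\frac\gamma8\Psi(r)^{1/2}+\gamma^2
\le\frac12\Phi(r)+2\gamma^2 .
\]
Since $\Phi(r_0)<\infty$, iteration yields $\limsup_{k\to\infty}\Phi(\theta^kr_0)\le4\gamma^2$. As $\Psi(r)\le\theta^{-1}\Psi(\rho)$ for $\theta\rho\le r\le\rho$, we conclude that $\limsup_{r\to0}\Psi(r)\le4\gamma^2/\theta<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-v}]
For (i), define $p_0$ by $3/p_0+2/q=2$. Then $3/2\le p_0<\infty$ and $p_0\le p$. By H\"older's inequality in space, \eqref{cond-v} gives $\limsup_{r\to0}G(r)\le C_0\eps$ for the functional (A) with exponents $(p_0,q)$. The quantity in \eqref{cond-log} is the functional (C). Without the logarithm it is the functional (D) with $X=L^\infty$. In each case, apply Proposition \ref{prop} with $\kappa=\kappa_*$ and then Lemma \ref{lem-ckn}.
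\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-w}]
By H\"older's inequality we may assume one of the following:
\begin{itemize}
\item $q>1$ and $3/p+2/q=3$, so that $1\le p<3$. Put $X=L^{p^*}_w$, where $1/p^*=1/p-1/3$.
\item $q=1$ and $3\le p<\infty$, where $p=3$ only if $b\equiv0$. Put $X=W^{1,p}$.
\end{itemize}
Then $G(1)=\norm{u}_{L^q(-1,0;X(\Omega_1))}$ is one of the functionals (A), (B), (D). Let $V(r)$ be the scaled norm in \eqref{cond-w}. It suffices to prove that $\limsup_{r\to0}G(r)\le C\limsup_{r\to0}V(r)$. We use a local Biot--Savart decomposition as in \cite{GKT07,KK}, with an additional gain from the no-slip condition.

Take a normalized solution, fix a time, and extend $u$ by zero to $B_1$. The extension is divergence free, lies in $H^1(B_1)$, and has curl $\omega1_{\Omega_1}$. Put $u^1=\curl(-\Delta)^{-1}(\omega1_{\Omega_1})$. The Hardy--Littlewood--Sobolev inequality (in its weak form if $p=1$) and the Calder\'on--Zygmund inequality give
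\[
\norm{u^1}_{X(B_1)}\le C\norm{\omega}_{L^p(\Omega_1)}.
\]
The field $H=u-u^1$ is harmonic in $B_1$. It equals $-u^1$ on the cone $\mathcal C=\{x\in B_1:x_3<-|x'|\}$, which lies outside $\Omega$.

Let $\ell$ be the Taylor polynomial of $H$ of degree one at the origin, and let $0<\vartheta\le1/2$. By harmonicity and by the equivalence of norms on affine functions,
\begin{gather*}
\sup_{B_\vartheta}\big(|H-\ell|+\vartheta|\nabla(H-\ell)|\big)\le C_0\vartheta^2\norm{H}_{L^1(B_1)},\\
\sup_{B_\vartheta}\big(|\ell|+\vartheta|\nabla\ell|\big)\le C_0\vartheta^{-3}\norm{\ell}_{L^1(\mathcal C\cap B_\vartheta)} .
\end{gather*}
Since $\ell=-u^1-(H-\ell)$ on $\mathcal C$, it follows that
\[
\sup_{B_\vartheta}\big(|H|+\vartheta|\nabla H|\big)\le C_0\vartheta^2\norm{u}_{L^1(\Omega_1)}+C\vartheta^{-3}\norm{\omega}_{L^p(\Omega_1)} .
\]
Rescale by $\vartheta$ and take the $L^q$-norm in time. With $C$ independent of $\vartheta$,
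\[
G(\vartheta)\le C\vartheta^{3-2/q}\norm{u}_{L^{1,q}_{x,t}(Q_1^+)}+C_\vartheta V(1).
\]
As $u\in L^\infty_tL^2_x$, this shows that $G(r)<\infty$ for small $r$. Since $q\ge1$, it also gives
\[
G(\vartheta r)\le C\vartheta\,G(r)+C_\vartheta V(r)
\]
for all small $r$. Fix $\vartheta$ with $C\vartheta\le1/2$ and iterate. Intermediate radii cost only a factor depending on $\vartheta$, and the required bound follows.
\end{proof}

\section{Appendix}

It remains to construct the operators $K$ and $\cE$.

\subsection{Proof of Lemma \ref{lem-K}}

Let $L^s_\sigma(D)$ be the space of divergence free fields in $L^s(D)$ with zero normal trace on $\partial D$. By the Helmholtz decomposition, its dual is $L^{s'}_\sigma(D)$. Let $\chi=\chi_0\circ\Lambda^{-1}$, where $\chi_0\in C_c^\infty(B_{5/8})$ equals $1$ on $B_{1/2}$.

We first fix a right inverse of the divergence. Let $g$ have mean zero in $D$ and vanish outside $D_{5/8}\setminus D_{1/2}$. Extend $g\circ\Lambda$ evenly in $y_3$ and apply Bogovski\u\i's operator on the annulus $\{1/4<|y|<3/4\}$; see \cite[Section III.3]{Galdi}. Symmetrize the resulting field so that its first two components are even in $y_3$ and its third is odd. Let $\cB g$ be the field on $D$ whose transform $\widetilde{\cB g}$ is this symmetrized field. Then $\dv\cB g=g$, and $\cB g$ is tangent to $\partial D$ and vanishes outside $D_{3/4}$. The map $\cB$ is bounded from $L^s$ to $W^{1,s}$ and from $W^{1,s}$ to $W^{2,s}$ for $1<s<\infty$.

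For $z\in L^s_\sigma(D)$ the function $z\cdot\nabla\chi$ has mean zero. Hence
\[
Lz=\chi z-\cB(z\cdot\nabla\chi)
\]
defines a bounded operator on $L^s_\sigma(D)$. Given $u\in\cH$, define $v\in L^{9/8}_\sigma(D)$ by
\begin{equation}\label{defv}
\int_Dv\cdot z=\int_Du\cdot Lz\qquad\text{for all }z\in L^9_\sigma(D).
\end{equation}
Then $\norm{v}_{9/8}\le C_0\norm{u}_{9/8}$. If $u\in L^2$, then $v\in L^2_\sigma$ and \eqref{defv} holds for all $z\in L^2_\sigma$.

If $z$ is supported in $D_{1/2}$, then $Lz=z$. By de Rham's theorem, $u-v=\nabla h$ in $D_{1/2}$. Since $u$ and $v$ both belong to $\cH$, the function $h$ is harmonic and satisfies the homogeneous Neumann condition on $\partial\Omega$. Local elliptic regularity gives
\begin{equation}\label{hest}
\norm{\nabla h}_{C^1(D_{1/4})}\le C_0\norm{u}_{9/8},
\end{equation}
which proves (i).

Let $\psi$ solve the Neumann problem
\begin{equation}\label{psi}
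\Delta\psi=v\cdot\nabla\varphi=(u-\nabla h)\cdot\nabla\varphi\ \text{ in }D,\qquad\partial_\nu\psi=0\ \text{ on }\partial D .
\end{equation}
Then $\varphi v-\nabla\psi\in L^{9/8}_\sigma(D)$, and we define
\begin{equation}\label{defK}
Ku=\varphi u-L(\varphi v-\nabla\psi)=\chi\nabla\psi+Y,\qquad Y=\varphi\nabla h-\cB(\nabla\psi\cdot\nabla\chi).
\end{equation}
Property (ii) follows from the first expression. If $u_1,u_2\in\cH\cap L^2$, then by \eqref{defv}
\[
\int_Du_1\cdot L(\varphi v_2-\nabla\psi_2)=\int_Dv_1\cdot(\varphi v_2-\nabla\psi_2)=\int_D\varphi\,v_1\cdot v_2 ,
\]
which proves (iv).

For (iii), note that $\psi$ is harmonic outside $D_{1/4}$. Its gradient is therefore bounded in $C^1(D_{3/4}\setminus D_{1/2})$ by $C\norm{u}_{9/8}$. Together with \eqref{hest} and the embedding $W^{2,4}\subset W^{1,\infty}$, this gives
\[
\norm{Y}_{W^{1,\infty}(D)}\le C\norm{u}_{9/8}.
\]
It remains to estimate $\nabla\psi$. By the standard bounds for the Neumann function of a smooth domain, the map $\Delta\psi\mapsto\nabla^2\psi$ is a Calder\'on--Zygmund operator. Its norm on $L^s$ is thus at most $C_0s$ for $s\ge9/8$, and it is bounded on $L^p_w$ by interpolation. For $p>3$, elliptic regularity gives $\norm{\nabla^2\psi}_\infty\le C\norm{\Delta\psi}_{W^{1,p}}$. In view of \eqref{hest} and \eqref{psi}, these three facts prove (iii).\qed

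\subsection{Proof of Lemma \ref{lem-E}}

Let $W=Ku$, and let $a(y')=(W_1,W_2)(y',f(y'))$, extended by zero to $\R^2$. It is supported in $\{|y'|\le3/4\}$. Since $W$ is tangent to the boundary, its full trace is $(a,\nabla f\cdot a)$. Lemma \ref{lem-K}(iii) and the trace and Sobolev inequalities give
\begin{equation}\label{trace}
\norm{a}_{H^{1/2}}+\norm{a}_{L^4}\le C\norm{u}_2,\qquad
\norm{a}_{L^{6/5}}\le C\norm{u}_{9/8},\qquad
\norm{a}_{L^\infty}\le C\norm{u}_{18/5}.
\end{equation}

For a function $k$ on $\R^2$ write $k_s=s^{-2}k(\cdot/s)$. Fix a mollifier $\rho$ supported in the unit disc, and $\eta\in C_c^\infty([0,1/16))$ equal to $1$ near $0$. Set
\[
S(y',s)=s\,\eta(s)\,(\rho_s*a)(y'),\qquad V'=\partial_sS,\qquad V_3=-\dv'S ,
\]
and define
\[
\bw=(V',\ \delta V_3+\nabla f\cdot V'),\qquad(\cE u)(\Lambda y)=w(\Lambda y)=\bw(y',y_3/\delta).
\]
Then $\tilde w(y)=(V',\delta V_3)(y',y_3/\delta)$, so $\dv w=0$. As $s\to0$ we have $V'\to a$ and $V_3\to0$, so $w$ and $W$ have the same trace on $\partial\Omega$. The function $w\circ\Lambda$ is supported in
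\[
\Sigma=\{|y'|\le13/16,\ 0\le y_3\le1/16\}\subset B_{7/8}.
\]

Each component of $V$ is a finite sum of terms $\eta_1(s)(k_s*a_i)(y')$, where $\eta_1$ and $k$ are smooth and compactly supported. A derivative of $k_s*a$ in $y'$ or $s$ has the form $s^{-1}k^\sharp_s*a$ with $\int k^\sharp=0$, and for such a kernel $\int_0^\infty s^{-2}|\widehat{k^\sharp}(s\xi)|^2\,ds\le C|\xi|$. Plancherel's theorem and Young's inequality therefore give, uniformly in $\delta\le1$,
\begin{gather}
\norm{\bw}_{H^1(\R^3_+)}\le C\norm{a}_{H^{1/2}},\qquad\norm{\bw}_{L^\infty}\le C\norm{a}_{L^\infty},\label{E1}\\
\norm{\bw(\cdot,s)}_{L^2}\le Cs^{-2/3}\norm{a}_{L^{6/5}},\label{E2}\\
\norm{\partial_s\bw(\cdot,s)}_{L^\infty}\le Cs^{-3/2}\norm{a}_{L^4},\qquad
\norm{\nabla'\partial_s\bw(\cdot,s)}_{L^4}\le Cs^{-2}\norm{a}_{L^4}.\label{E3}
\end{gather}
Property (i) follows from \eqref{trace} and \eqref{E1} by the substitution $y_3=\delta s$.

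For (ii) and (iii) we regard $g$ and $c$ as functions of $y$ and extend them from $B^+_{7/8}$ to $\R^3$, boundedly in $L^2$ and $H^1$. Then
\begin{equation}\label{slice}
\sup_{y_3}\norm{g(\cdot,y_3)}_{L^2}^2\le C\norm{g}_2\norm{g}_{H^1},\qquad
\sup_{y_3}\norm{c(\cdot,y_3)}_{H^{1/2}}\le C\norm{c}_{H^1}.
\end{equation}
By \eqref{E2},
\[
\Big|\int_Dg\cdot w\Big|\le\delta\int_0^1\norm{g(\cdot,\delta s)}_{L^2}\norm{\bw(\cdot,s)}_{L^2}\,ds
\le C\delta\,\norm{g}_2^{1/2}\norm{g}_{H^1}^{1/2}\norm{a}_{L^{6/5}},
\]
which with \eqref{trace} proves (ii).

To prove (iii), use $c\cdot\nabla_x=\tilde c\cdot\nabla_y$ and substitute $y_3=\delta s$:
\[
\int_Dc\otimes c:\nabla w=\delta\int_0^1\!\!\int_{\R^2}(c'\cdot\nabla'\bw)\cdot c\,dy'ds+\int_0^1\!\!\int_{\R^2}\tilde c_3\,\partial_s\bw\cdot c\,dy'ds=:I_1+I_2 .
\]
Here $c$ and $\tilde c_3$ are evaluated at $(y',\delta s)$. Since $H^{1/2}(\R^2)\subset L^4(\R^2)$, the bounds \eqref{E1} and \eqref{slice} give
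\[
|I_1|\le C\delta\,\norm{c}_{H^1}^2\norm{a}_{H^{1/2}}.
\]

In $I_2$ the factor $\delta$ comes from the constraints on $c$. In $\Sigma$ we have $\partial_3\tilde c_3=-\dv'c'$, and $\tilde c_3=0$ at $y_3=0$. Hence, for $\xi\in H^{1/2}(\R^2)$ supported in $\{|y'|\le13/16\}$ and for $y_3\le1/16$,
\begin{equation}\label{cancel}
\Big|\int_{\R^2}\tilde c_3(y',y_3)\,\xi\,dy'\Big|
=\Big|\int_0^{y_3}\langle c'(\cdot,\sigma),\nabla'\xi\rangle\,d\sigma\Big|
\le Cy_3\norm{c}_{H^1}\norm{\xi}_{H^{1/2}} .
\end{equation}
By \eqref{E3} and $H^1(\R^2)\subset L^4(\R^2)$, multiplication by $\partial_s\bw(\cdot,s)$ has norm at most $Cs^{-3/2}\norm{a}_{L^4}$ on $L^2(\R^2)$ and at most $Cs^{-2}\norm{a}_{L^4}$ on $H^1(\R^2)$. By interpolation, its norm on $H^{1/2}(\R^2)$ is at most $Cs^{-7/4}\norm{a}_{L^4}$. Apply \eqref{cancel} with $y_3=\delta s$ and $\xi=\partial_s\bw(\cdot,s)\cdot c(\cdot,\delta s)$. This gives
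\[
|I_2|\le C\delta\,\norm{c}_{H^1}^2\norm{a}_{L^4}\int_0^1s^{-3/4}\,ds .
\]
Together with \eqref{trace}, the bounds for $I_1$ and $I_2$ prove (iii).\qed

\end{document}
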